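\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\mathbb G}
\newcommand{\D}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf Global uniqueness for electromagnetic passive imaging from one closed surface at one frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the passive imaging of a lossless electromagnetic scatterer at a fixed frequency. Noise correlations then provide only the imaginary part of the Green tensor on a closed surface around the scatterer. We prove that these data determine both the permittivity and the permeability of an isotropic $C^2$ medium, and that they determine the shape of a perfect conductor. The frequency and the smooth surface are arbitrary, no smallness or spectral condition is imposed, and the noise power need not be known. The Helmholtz--Kirchhoff identity fixes the square of the missing real part, but for Maxwell's equations the real part has infinitely many eigenvalues of each sign. Using the normal component of the data, we confine the resulting ambiguity to divergence-free currents and show that it has finite rank. We then prove that the Green tensors of two different media, or of two different conductors, cannot differ by finite rank.
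\end{abstract}

\section{Introduction}

Ambient waves, such as thermal radiation, can be used for imaging when no controlled source is available \cite{GP09,RKT89,WSS06}. We study the three-dimensional electromagnetic form of this problem, in which a scatterer is to be identified from correlations recorded at one frequency on one surface around it.

Let $k>0$ be the wave number. The receivers fill a connected closed $C^\infty$ surface $\Gamma$, which bounds a domain $\Omega\subset\R^3$ and has outward unit normal $\nu$.

In the penetrable case, the scatterer is described by positive functions $\varepsilon,\mu\in C^2(\R^3)$ which equal $1$ outside a compact subset of $\Omega$. The electric field of a current $J$ solves
\begin{equation}\label{a1}
\curl(\mu^{-1}\curl E)-k^2\varepsilon E=J\quad\text{in }\R^3 .
\end{equation}
In the perfectly conducting case, the scatterer is an open set $D$ with $C^\infty$ boundary such that $\ov D\subset\Omega$ and $\R^3\setminus\ov D$ is connected. The field then solves
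\begin{equation}\label{a2}
\curl\curl E-k^2E=J\quad\text{in }\R^3\setminus\ov D,\qquad \nu\times E=0\quad\text{on }\partial D .
\end{equation}
In both cases $E$ is radiating, that is, $\curl E\times\hat x-\ri kE=o(|x|^{-1})$ uniformly in $\hat x=x/|x|$. It has a far-field pattern $E^\infty$, defined by $E(x)=|x|^{-1}e^{\ri k|x|}\{E^\infty(\hat x)+O(|x|^{-1})\}$.

The direct problems are well posed for every $k>0$; see \cite{CK19,KH15,M03}. Their Green tensor has the form
\[
\Gr=\Gr_0+\Gr^s,\qquad \Gr_0(x,y)=(I+k^{-2}\nabla_x\nabla_x^{\top})\Phi(x,y),\qquad \Phi(x,y)=\frac{e^{\ri k|x-y|}}{4\pi|x-y|},
\]
and satisfies $\Gr(x,y)=\Gr(y,x)^{\top}$. Outside the scatterer, $\Gr^s$ and $\im\Gr$ are real analytic in $(x,y)$, and the columns of $\Gr^s(\cdot,y)$ are radiating solutions of the vacuum equation.

For isotropic noise, the cross-spectral matrix of the fields at $x$ and $y$ is a positive multiple of $\im\Gr(x,y)$, and the factor is the noise power. Two scatterers therefore cannot be told apart by the receivers if
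\begin{equation}\label{a3}
\im\Gr_1(x,y)=c\,\im\Gr_2(x,y)\qquad\text{for all }x,y\in\Gamma\text{ and some constant }c>0 .
\end{equation}
The inverse problem is to decide whether (\ref{a3}) forces them to coincide.

When the whole of $\Gr$ is measured, uniqueness is well understood. We refer to \cite{CK19} for conductors, and to \cite{OPS93,OS96,KSU11,CZ14} for media. Much less is known for the imaginary part, and the uniqueness theorems known to us concern scalar waves. The closest work is that of Agaltsov, Hohage and Novikov \cite{AHN18}. They posed the problem on one enclosing surface and solved it locally, near a reference potential which satisfies two spectral conditions, and also at small frequencies. Global results have been obtained in other geometries: on two spheres for spherically symmetric media \cite{AHN20}, on two hypersurfaces \cite{MH26}, and on planes or on analytic surfaces which do not enclose the scatterer \cite{N24}. The last paper also notes that the imaginary part of a nonzero radiating wave can vanish on an enclosing sphere. Related passive problems for acoustic obstacles and for electromagnetic dipoles are studied in \cite{HL24,CG17}.

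In this paper we prove global uniqueness for Maxwell's equations. Theorem \ref{thmC} shows that (\ref{a3}) implies $D_1=D_2$, and Theorem \ref{thmP} shows that it implies $\varepsilon_1=\varepsilon_2$ and $\mu_1=\mu_2$. We know of no earlier uniqueness theorem, local or global, for these data.

Our starting point is an observation of \cite{AHN18}: the data determine the square of a self-adjoint operator which represents the real part of the Green function. For scalar waves only finitely many eigenvalues of this operator are negative. For Maxwell's equations the two polarizations contribute infinitely many eigenvalues of opposite signs, so the square alone leaves room for an ambiguity of infinite rank. The first new step removes this difficulty. By Gauss's law, the normal component of (\ref{a3}) confines the ambiguity to divergence-free currents. On such currents the real part is positive up to a compact term, and it follows that the ambiguity has finite rank.

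The second step shows that a difference of finite rank must vanish. For media we use the complex geometrical optics (CGO) solutions of \cite{SU87,OS96,CZ14}, and we combine several of them so as to meet finitely many linear constraints. This step is a nonlinear, electromagnetic counterpart of the finite rank theorem for the scalar Born approximation in \cite{R09}.

Section 2 establishes the finite rank property for both kinds of scatterers. Perfect conductors are treated in section 3 and penetrable media in section 4. Section 5 lists some questions which remain open.

\section{The finite rank property for lossless scatterers}

This section has two subsections. The first derives what can be learned from the tangential components of the data. The second brings in the normal component.

\subsection{The Helmholtz--Kirchhoff identity}

Let $X=H^{-1/2}(\dv_\Gamma,\Gamma)$ be the space of surface currents and $X'=H^{-1/2}(\curl_\Gamma,\Gamma)$ its dual, the space of tangential traces. We write $\langle f,J\rangle=\int_\Gamma f\cdot\ov J\,\rd s$. The dot product is always bilinear. Let $\Hh$ be the space of square integrable tangential fields on the unit sphere, with inner product $(\cdot,\cdot)$. We use the following standard facts \cite{BH03,KH15,McL00}.

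\begin{itemize}
\item[(F1)] Every $f\in X'$ is the tangential trace of exactly one radiating solution $u$ of $\curl\curl u=k^2u$ in $\R^3\setminus\ov\Omega$. The operator $F:X'\to\Hh$, $Ff=k^{1/2}u^\infty$, is compact and injective.
\item[(F2)] For $J\in X$, the vacuum field of $J$ is $\int_\Gamma\Phi J\,\rd s+k^{-2}\nabla\int_\Gamma\Phi\dv_\Gamma J\,\rd s$. Its tangential trace $G_0J$ is the same on both sides of $\Gamma$, and $\nu\times\curl$ of the field jumps by $J$. The operator $G_0:X\to X'$ is Fredholm.
\item[(F3)] The single-layer operator with kernel $\Phi$, from $H^{-1/2}(\Gamma)$ to $H^{1/2}(\Gamma)$, is the sum of a coercive self-adjoint operator and a compact operator.
\end{itemize}
By Green's formula, two radiating solutions $u,v$ in $\R^3\setminus\ov\Omega$ satisfy
\begin{align}
\int_\Gamma\big[(\nu\times\curl u)\cdot v-(\nu\times\curl v)\cdot u\big]\rd s&=0,\label{b1}\\
\int_\Gamma\big[(\nu\times\curl u)\cdot\ov v-(\nu\times\curl\ov v)\cdot u\big]\rd s&=-2\ri k\,(u^\infty,v^\infty).\label{b2}
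\end{align}

For a given scatterer, let $GJ$ be the tangential trace of $E_J=\int_\Gamma\Gr(\cdot,y)J(y)\,\rd s(y)$. The operator $G-G_0$ has a smooth kernel, so $G:X\to X'$ is Fredholm. Adjoints are taken with respect to $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. We put $\re G=(G+G^*)/2$ and $\im G=(G-G^*)/2\ri$. By reciprocity, the kernel of $\im G$ is the tangential part of $\im\Gr$. Finally, we define the compact operator
\[
T:=FGF^*:\Hh\to\Hh .
\]
The next lemma is a Helmholtz--Kirchhoff identity on $\Gamma$. It is the electromagnetic version of the monochromatic relations in \cite{AHN18}.

\begin{lemma}\label{lem1}
We have
\begin{equation}\label{b3}
\im G=G^*F^*FG\qquad\text{and}\qquad(\re T)^2=\im T-(\im T)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $E=E_J$, and denote by $|_+$ and $|_-$ the limits on $\Gamma$ from outside and inside. The coefficients are real, so Green's formula in $\Omega$, or in $\Omega\setminus\ov D$, gives $\im\int_\Gamma(\nu\times\curl E|_-)\cdot\ov E\,\rd s=0$. By (\ref{b2}),
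\[
\im\int_\Gamma(\nu\times\curl E|_+)\cdot\ov E\,\rd s=-\|FGJ\|^2 .
\]
Since $J=\nu\times\curl E|_+-\nu\times\curl E|_-$, we obtain $\im\langle GJ,J\rangle=\|FGJ\|^2$. This is the first identity.

It implies $\im T=T^*T$, so $I+2\ri T$ is an isometry. An isometry which differs from $I$ by a compact operator is unitary. Hence $T$ is normal, and $(\re T)^2+(\im T)^2=T^*T=\im T$.
\end{proof}

In what follows, the indices $1$ and $2$ refer to two scatterers which satisfy (\ref{a3}). We first dispose of the unknown noise power.

\begin{lemma}\label{lem2}
The constant in (\ref{a3}) is $c=1$.
\end{lemma}
\begin{proof}
By (\ref{b3}), $\|FG_1J\|^2=c\|FG_2J\|^2$ for all $J\in X$. As $F$ is injective, $G_1$ and $G_2$ have the same kernel. Both are Fredholm and symmetric for the bilinear pairing. Hence they have the same range $\mathcal R$, namely the annihilator of this kernel.

Define $M:\mathcal R\to\mathcal R$ by $MG_2J=G_1J$. Then $M-I$ is compact, because $G_1-G_2$ is compact, and $\|FMf\|=\sqrt c\,\|Ff\|$ for $f\in\mathcal R$.

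Suppose that $c>1$. Choose $r\in(1,\sqrt c)$ such that $M$ has no spectrum on $|z|=r$. The spectral subspace of $M$ for $|z|<r$ has finite codimension in $\mathcal R$, so it contains some $f\neq0$. Then
\[
c^{n/2}\|Ff\|=\|FM^nf\|\le Cr^n\qquad\text{for all }n,
\]
which is impossible since $Ff\ne0$. Thus $c\le1$. Exchanging the scatterers gives $c\ge1$.
\end{proof}

\subsection{The normal component}

Put
\[
A:=G_1-G_2,\qquad B:=\re G_1+\re G_2,\qquad X_0:=\{J\in X:\dv_\Gamma J=0\}.
\]
By Lemma \ref{lem2}, $A$ is self-adjoint and has a real kernel. The following lemma is the only place where the normal component of the data is used.

\begin{lemma}\label{lem3}
For every $J\in X$ we have $F^*FAJ\in X_0$.
\end{lemma}
\begin{proof}
We may take $J$ real. The field $u=\int_\Gamma(\Gr_1-\Gr_2)(\cdot,y)J(y)\,\rd s(y)$ is a radiating solution, smooth across $\Gamma$, with tangential trace $AJ$. By (\ref{a3}) and Lemma \ref{lem2}, all three components of $w:=\im u$ vanish on $\Gamma$.

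Let $\varphi\in C^\infty(\Gamma)$ be real, and let $v$ be the radiating solution with tangential trace $\nabla_\Gamma\varphi$. The tangential traces of $u$ and $v$ are real, so the complex conjugate of (\ref{b1}) reads
\[
\int_\Gamma(\nu\times\curl\ov v)\cdot u\,\rd s=\int_\Gamma(\nu\times\curl\ov u)\cdot\nabla_\Gamma\varphi\,\rd s .
\]
We insert this into (\ref{b2}) and use $\dv_\Gamma(\nu\times\curl w)=-\nu\cdot\curl\curl w=-k^2\,\nu\cdot w$. The result is
\[
(FAJ,F\nabla_\Gamma\varphi)=-\int_\Gamma(\nu\times\curl w)\cdot\nabla_\Gamma\varphi\,\rd s=-k^2\int_\Gamma(\nu\cdot w)\varphi\,\rd s=0 .
\]
Hence $\langle\nabla_\Gamma\varphi,F^*FAJ\rangle=0$ for all $\varphi$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem4}
Every subspace of $X_0$ on which $\langle BJ,J\rangle\le0$ has finite dimension.
\end{lemma}
\begin{proof}
On $X_0$ the norm of $X$ is the $H^{-1/2}$ norm, and the gradient term in (F2) is absent. By (F3) and the compactness of $G_j-G_0$,
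\[
\langle BJ,J\rangle\ge c_0\|J\|_X^2-|\langle CJ,J\rangle|\qquad\text{for }J\in X_0,
\]
with $c_0>0$ and a compact operator $C$. A subspace of infinite dimension contains an orthonormal sequence $J_n$. This sequence tends weakly to zero, so $\liminf\langle BJ_n,J_n\rangle\ge c_0$.
\end{proof}

Let $U$ be the unbounded component of the complement of the two closed scatterers, and let $K=\R^3\setminus U$. For a medium, the closed scatterer is the union of the supports of $\varepsilon-1$ and $\mu-1$. Note that $K$ is a compact subset of $\Omega$. We can now prove the main result of this section.

\begin{theorem}\label{thmF}
If (\ref{a3}) holds, then $G_1-G_2$ has finite rank $m$. Moreover, there are smooth fields $\psi_1,\dots,\psi_m$ on $U$ with the following property. If $J_0$ is a distributional current with compact support in $U$ and $\int J_0\cdot\psi_l\,\rd x=0$ for $l=1,\dots,m$, then
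\begin{equation}\label{b4}
\int(\Gr_1-\Gr_2)(x,y)J_0(y)\,\rd y=0\qquad\text{for all }x\in U .
\end{equation}
\end{theorem}
\begin{proof}
Consider the compact self-adjoint operators
\[
\widetilde A:=FAF^*=\re T_1-\re T_2,\qquad\widetilde B:=FBF^*=\re T_1+\re T_2 .
\]
Since $\im T_1=\im T_2$, Lemma \ref{lem1} gives $(\re T_1)^2=(\re T_2)^2$. Equivalently,
\begin{equation}\label{b5}
\widetilde A\widetilde B=-\widetilde B\widetilde A .
\end{equation}
Let $\mathcal V$ be the closure of the range of $\widetilde A$. It is invariant under $\widetilde A$ and, by (\ref{b5}), under $\widetilde B$. The operator $\widetilde A$ is injective on $\mathcal V$. Write $\mathcal V=\mathcal V_+\oplus\mathcal V_-$, where $\mathcal V_+$ and $\mathcal V_-$ are the spectral subspaces of $\widetilde B|_{\mathcal V}$ for $(0,\infty)$ and $(-\infty,0]$.

The space $\mathcal V$ lies in the closure of the range of $F$, so $F^*$ is injective on it. By Lemma \ref{lem3}, $F^*\mathcal V\subset X_0$. For $g\in\mathcal V_-$ we have $\langle BF^*g,F^*g\rangle=(\widetilde Bg,g)\le0$. Thus Lemma \ref{lem4} shows that $\dim\mathcal V_-<\infty$.

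By (\ref{b5}), $\widetilde A$ maps each eigenvector of $\widetilde B$ in $\mathcal V_+$ to an eigenvector with the opposite eigenvalue. It therefore maps $\mathcal V_+$ injectively into $\mathcal V_-$, and $\dim\mathcal V<\infty$. Since $F$ is injective and $F^*$ has dense range, $A$ has finite rank $m$.

For $J\in X$, the field $u_J=\int_\Gamma(\Gr_1-\Gr_2)(\cdot,y)J(y)\,\rd s(y)$ is a radiating solution in the connected set $U$. By (F1) and analyticity, it is determined by its tangential trace $AJ$. These fields therefore form a space of dimension $m$. Let $\psi_1,\dots,\psi_m$ be a basis, and let $v$ be the left side of (\ref{b4}). By reciprocity,
\[
\int_\Gamma v\cdot J\,\rd s=\int J_0\cdot u_J\,\rd x=0\qquad\text{for all }J\in X .
\]
So $v$ has zero tangential trace on $\Gamma$. By (F1) and analyticity, $v=0$ in $U$.
\end{proof}

The theorem does not yet give $m=0$. Indeed, reversing the sign of $\re T$ on one eigenspace of $\im T$ preserves the second relation in (\ref{b3}). To exclude such a change, the next two sections use the differential equations near and inside the scatterer.

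\section{The uniqueness for perfect conductors}

\begin{theorem}\label{thmC}
If two perfect conductors $D_1$ and $D_2$ satisfy (\ref{a3}), then $D_1=D_2$.
\end{theorem}
\begin{proof}
Suppose that $D_1\ne D_2$. After relabelling, $U\ne\R^3\setminus\ov{D_2}$. The latter set is connected and contains $U$, so it contains a point $x^*\in\partial U$. Necessarily $x^*\in\partial D_1$. Choose a small ball $O$ about $x^*$ such that $\ov O\cap\ov{D_2}=\emptyset$ and $O\setminus\ov{D_1}\subset U$. Choose a small closed disc $\Sigma\subset\partial D_1\cap O$ such that $O\setminus\Sigma$ is connected.

By Theorem \ref{thmF}, the linear map which sends $J_0$ to the left side of (\ref{b4}) has rank at most $m$. Hence the fields $(\Gr_1-\Gr_2)(\cdot,y)p$, with $y\in U$ and $p\in\C^3$, span a space of finite dimension. They are smooth up to $\Sigma$ from the side of $U$. Consequently there is a smooth tangential density $J\ne0$, supported in $\Sigma$, such that
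\[
\int_\Sigma J(x)\cdot(\Gr_1-\Gr_2)(x,y)p\,\rd s(x)=0\qquad\text{for all }y\in U,\ p\in\C^3 .
\]
The term with $\Gr_1$ vanishes by the boundary condition on $\partial D_1$. By reciprocity, the field
\[
E(y)=\int_\Sigma\Gr_2(y,x)J(x)\,\rd s(x)
\]
vanishes in $U$. It is analytic in the connected set $O\setminus\Sigma$, so it vanishes on both sides of $\Sigma$. The jump of $\nu\times\curl E$ across $\Sigma$ equals $J$. Thus $J=0$, a contradiction.
\end{proof}

\section{The uniqueness for penetrable media}

We first turn Theorem \ref{thmF} into an integral identity, valid for all solutions which satisfy $m$ linear conditions. We then construct CGO solutions and pass to the limit in this identity.

\subsection{The integral identity}

We use the augmented system of Ola and Somersalo \cite{OS96}, in a real form. The argument for the integral identity follows \cite{KSU11,CZ14}. Put
\[
\alpha=\tfrac12\nabla\log\varepsilon,\qquad\beta=\tfrac12\nabla\log\mu,\qquad\kappa=k\sqrt{\varepsilon\mu},
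\]
so that $\nabla\kappa=\kappa(\alpha+\beta)$. For $V=(p,u,v,q)\in\C\times\C^3\times\C^3\times\C$, define
\begin{align*}
P(\xi)V&=(-\xi\cdot u,\ \xi p+\xi\times v,\ \xi\times u-\xi q,\ \xi\cdot v),\\
WV&=(-\alpha\cdot u,\ \beta p-\beta\times v,\ -\alpha\times u-\alpha q,\ \beta\cdot v),\\
W^{\top}V&=(\beta\cdot u,\ -\alpha p+\alpha\times v,\ \beta\times u+\beta q,\ -\alpha\cdot v).
\end{align*}
We call $p$ and $q$ the scalar components of $V$. Since $P(\xi)^{\top}=-P(\xi)$ and $P(\xi)^2=-\xi\cdot\xi$, the operator $P=P(\nabla)$ equals its formal transpose, and $P^2=-\Delta$. Set
\[
\D=P+W-\kappa,\qquad\D^\sharp=P+W^{\top}+\kappa,\qquad\D^{\top}=P+W^{\top}-\kappa .
\]
The equation $\D V=0$ consists of the four rows
\begin{equation}\label{d1}
\begin{aligned}
-\varepsilon^{-1/2}\dv(\varepsilon^{1/2}u)-\kappa p&=0,\\
\mu^{-1/2}\nabla(\mu^{1/2}p)+\mu^{1/2}\curl(\mu^{-1/2}v)-\kappa u&=0,\\
\varepsilon^{1/2}\curl(\varepsilon^{-1/2}u)-\varepsilon^{-1/2}\nabla(\varepsilon^{1/2}q)-\kappa v&=0,\\
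\mu^{-1/2}\dv(\mu^{1/2}v)-\kappa q&=0 .
\end{aligned}
\end{equation}
Its solutions with $p=q=0$ are exactly the fields
\begin{equation}\label{d2}
V=\big(0,\ \varepsilon^{1/2}E,\ k^{-1}\mu^{-1/2}\curl E,\ 0\big),
\end{equation}
where $E$ solves (\ref{a1}) with $J=0$.

\begin{lemma}\label{lem5}
There are continuous matrix functions $Q$ and $Q'$, supported in $K$, such that
\begin{equation}\label{d3}
\D\D^\sharp=-\Delta-k^2+Q,\qquad\D^{\top}(P+W+\kappa)=-\Delta-k^2+Q' .
\end{equation}
For $L_0=(1,0,0,0)$ we have
\begin{equation}\label{d4}
QL_0=\big(\varepsilon^{-1/2}\Delta\varepsilon^{1/2}-\kappa^2+k^2,\ 2\nabla\kappa,\ 0,\ 0\big).
\end{equation}
If $V\in H^1$ and $\D V=0$, then its scalar components satisfy
\begin{equation}\label{d5}
-\Delta p+(|\beta|^2-\dv\beta-\kappa^2)p=0,\qquad-\Delta q+(|\alpha|^2-\dv\alpha-\kappa^2)q=0 .
\end{equation}
\end{lemma}
\begin{proof}
We claim that $WP(\xi)+P(\xi)W^{\top}=0$. In the first and last rows this follows from the antisymmetry of the triple product. In the second row it follows from
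\[
\xi\times(\beta\times u)-\beta\times(\xi\times u)=\beta(\xi\cdot u)-\xi(\beta\cdot u),
\]
and in the third row from the same formula with $\alpha,v$ in place of $\beta,u$. Exchanging $\alpha$ and $\beta$ turns $W$ into $-W^{\top}$, so also $W^{\top}P(\xi)+P(\xi)W=0$. The first order terms in both products in (\ref{d3}) therefore cancel, and (\ref{d3}) follows.

Next, $\D^\sharp L_0=(\kappa,-\alpha,0,0)$ and
\[
\D(\kappa,-\alpha,0,0)=\big(\dv\alpha+|\alpha|^2-\kappa^2,\ \nabla\kappa+\kappa(\alpha+\beta),\ 0,\ 0\big).
\]
This gives (\ref{d4}).

Finally, apply $-\mu^{1/2}\dv(\mu^{-1/2}\,\cdot\,)$ to the second row of (\ref{d1}) and add $\kappa$ times the first row. The terms with $u$ and $v$ cancel, and we are left with
\[
-\mu^{1/2}\dv\big(\mu^{-1}\nabla(\mu^{1/2}p)\big)-\kappa^2p=0 .
\]
This is the first equation in (\ref{d5}). The second is obtained in the same way from the last two rows.
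\end{proof}

Let $\mathcal Z$ be the space of all $Z\in H^2(\Omega)^8$ such that $\D_1\D_1^\sharp Z=0$ and the scalar components of $\D_1^\sharp Z$ vanish.

\begin{lemma}\label{lem6}
Assume (\ref{a3}). There is a subspace $\mathcal Z_0\subset\mathcal Z$ of codimension at most $m$ such that
\begin{equation}\label{d6}
\int_\Omega(Q_2-Q_1)Z\cdot Y\,\rd x=0
\end{equation}
for all $Z\in\mathcal Z_0$ and all $Y\in H^1(\Omega)^8$ with $\D_2^{\top}Y=0$.
\end{lemma}
\begin{proof}
Fix $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ near $K$. For $Z\in\mathcal Z$, the field $V=\D_1^\sharp Z$ has the form (\ref{d2}), where $E$ is a solution for the first medium. The current
\[
J_0=\curl\big(\mu_1^{-1}\curl(\chi E)\big)-k^2\varepsilon_1\chi E
\]
is smooth, has compact support in $\Omega\setminus K$, and depends linearly on $Z$. Let $\mathcal Z_0$ be defined by the $m$ conditions $\int J_0\cdot\psi_l\,\rd x=0$ of Theorem \ref{thmF}.

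Let $Z\in\mathcal Z_0$. The radiating field of $J_0$ in the first medium is $\chi E$. By (\ref{b4}), its radiating field $E'$ in the second medium equals $\chi E$ in $U$. Both media are vacuum on the support of $1-\chi$. Hence $\widetilde E=E'+(1-\chi)E$ solves the homogeneous equation for the second medium in $\Omega$, and $\widetilde E=E$ in $\Omega\setminus K$.

Let $\widetilde V$ be built from $\widetilde E,\varepsilon_2,\mu_2$ as in (\ref{d2}). Then $\D_2\widetilde V=0$, and
\[
N:=\D_2^\sharp Z-\widetilde V=(\D_2^\sharp-\D_1^\sharp)Z+V-\widetilde V
\]
belongs to $L^2$ and is supported in $K$. By (\ref{d3}), $\D_2N=\D_2\D_2^\sharp Z=(Q_2-Q_1)Z$. Thus the integral in (\ref{d6}) equals $\int_\Omega N\cdot\D_2^{\top}(\chi Y)\,\rd x$. It vanishes because $\chi=1$ near $K$.
\end{proof}

\subsection{The recovery of the coefficients}

Let $d$ be a unit vector. Choose orthonormal vectors $\eta,\eta'$ with $\eta\times\eta'=d$, and put $\vartheta=\eta+\ri\eta'$. For $t\in\R$ and large $\tau$, define
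\[
\zeta_\pm(t)=td\pm\Big(\sqrt{\tau^2+k^2-t^2}\,\eta+\ri\tau\eta'\Big).
\]
Then $\zeta_\pm\cdot\zeta_\pm=k^2$ and $\zeta_\pm/\tau\to\pm\vartheta$ as $\tau\to\infty$. For fixed $t$ and $s$,
\begin{equation}\label{d7}
\zeta_+(t)+\zeta_-(s)=(t+s)d+O(\tau^{-1}).
\end{equation}

\begin{lemma}\label{lem7}
Let $t,s\in\R$, and let $M$ be one of the vectors
\[
M_1=(1,0,\ri d,0),\qquad M_2=(0,-\ri d,0,1).
\]
For all large $\tau$ there are $Z_t\in\mathcal Z$ and $Y\in H^1(\Omega)^8$ with $\D_2^{\top}Y=0$ such that
\[
Z_t=e^{\ri\zeta_+(t)\cdot x}\big(L_0+O(\tau^{-1})\big),\qquad Y=e^{\ri\zeta_-(s)\cdot x}\big(M+O(\tau^{-1})\big).
\]
The remainders are measured in $L^2(\Omega)$, and $Z_t$ does not depend on $s$ or $M$.
\end{lemma}
\begin{proof}
We use the periodic method of H\"ahner \cite{H96}. Take a cube of side $2R$, with edges parallel to $d,\eta,\eta'$, which contains $\ov\Omega$ in its interior. Let $H^j_\#$ be the Sobolev spaces on this cube defined by the Fourier basis
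\[
e^{\ri\xi\cdot x},\qquad\xi\in\frac{\pi}{R}\Big(\mathbb Zd+\mathbb Z\eta+\big(\mathbb Z+\tfrac12\big)\eta'\Big).
\]
For $\zeta=\zeta_\pm$ we have $(-\Delta-k^2)(e^{\ri\zeta\cdot x}r)=e^{\ri\zeta\cdot x}\Lambda_\zeta r$, where $\Lambda_\zeta=-\Delta-2\ri\zeta\cdot\nabla$. The symbol $|\xi|^2+2\zeta\cdot\xi$ has imaginary part of modulus at least $\pi\tau/R$. Its modulus is at least $|\xi|^2/2$ when $|\xi|\ge4|\zeta|$. By a Neumann series, for every bounded potential $S$ and large $\tau$, the operator $\Lambda_\zeta+S:H^2_\#\to L^2$ is invertible, with
\begin{equation}\label{d8}
\tau\|(\Lambda_\zeta+S)^{-1}f\|_{L^2}+\|(\Lambda_\zeta+S)^{-1}f\|_{H^1}\le C\|f\|_{L^2}.
\end{equation}

To construct $Z_t$, take the first medium and $\zeta=\zeta_+(t)$, and put
\[
L=\big(1,\,-\ri k\ov\zeta/|\zeta|^2,\,0,\,0\big),\qquad r=-(\Lambda_\zeta+Q_1)^{-1}Q_1L,\qquad Z_t=e^{\ri\zeta\cdot x}(L+r).
\]
Then $\D_1\D_1^\sharp Z_t=0$, and $Z_t$ has the stated form by (\ref{d8}). Moreover,
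\[
e^{-\ri\zeta\cdot x}\D_1^\sharp Z_t=(\ri P(\zeta)+k)L+\widetilde r,\qquad
\widetilde r=(W_1^{\top}+\kappa_1-k)L+\big(P+\ri P(\zeta)+W_1^{\top}+\kappa_1\big)r\in H^1_\# .
\]
The choice of $L$ makes both scalar components of $(\ri P(\zeta)+k)L$ vanish. By (\ref{d5}), each scalar component $\rho$ of $\widetilde r$ solves $(\Lambda_\zeta+S)\rho=0$ inside the cube, with a bounded $S$ which is supported in $K$ and independent of $\tau$.

This equation also holds across the faces, for the quasi-periodic extensions. Indeed, near the faces $\Lambda_\zeta r=0$, and $\widetilde r$ is obtained from $r$ by an operator with constant coefficients. So $\rho\in H^2_\#$, and $\rho=0$ for large $\tau$. Hence $Z_t\in\mathcal Z$.

To construct $Y$, take the second medium, $\zeta=\zeta_-(s)$ and a constant vector $L'$, and put
\[
r'=-\tau^{-1}(\Lambda_\zeta+Q_2')^{-1}Q_2'L',\qquad Y=(P+W_2+\kappa_2)\big[e^{\ri\zeta\cdot x}(\tau^{-1}L'+r')\big].
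\]
By (\ref{d3}), $\D_2^{\top}Y=0$. By (\ref{d8}), $r'$ is $O(\tau^{-2})$ in $L^2$ and $O(\tau^{-1})$ in $H^1$. Therefore
\[
e^{-\ri\zeta\cdot x}Y=-\ri P(\vartheta)L'+O(\tau^{-1}).
\]
We have $\vartheta\cdot\ov\vartheta=2$ and $\vartheta\times\ov\vartheta=-2\ri d$. Thus $L'=(0,-\ri\ov\vartheta/2,0,0)$ gives $M_1$, and $L'=(0,0,\ri\ov\vartheta/2,0)$ gives $M_2$.
\end{proof}

We are ready for the main result of the paper.

\begin{theorem}\label{thmP}
If two media $(\varepsilon_1,\mu_1)$ and $(\varepsilon_2,\mu_2)$ satisfy (\ref{a3}), then $\varepsilon_1=\varepsilon_2$ and $\mu_1=\mu_2$.
\end{theorem}
\begin{proof}
Fix a unit vector $d$. By Lemma \ref{lem6}, for every large $\tau$ there is a unit vector $(c_0(\tau),\dots,c_m(\tau))\in\C^{m+1}$ such that
\[
Z=\sum_{l=0}^mc_l(\tau)Z_l\in\mathcal Z_0 .
\]
Along some sequence $\tau\to\infty$ these vectors converge to a unit vector $(c_0,\dots,c_m)$. The trigonometric polynomial $\Pi(t)=\sum_lc_le^{\ri lt}$ is not identically zero, and it does not depend on $s$ or $M$.

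Insert $Z$ and the solution $Y$ of Lemma \ref{lem7} into (\ref{d6}), and let $\tau\to\infty$ along this sequence. By (\ref{d7}),
\begin{equation}\label{d9}
\int_{\R^3}h(x)\,\Pi(x\cdot d)\,e^{\ri sx\cdot d}\,\rd x=0\quad\text{for all }s\in\R,\qquad\text{where }h=(Q_2-Q_1)L_0\cdot M .
\end{equation}
The function $h$ is continuous and has compact support. Let $Rh(d,t)$ be its integral over the plane $x\cdot d=t$. By (\ref{d9}), the Fourier transform of $\Pi(t)Rh(d,t)$ in $t$ vanishes. The zeros of $\Pi$ are isolated, so $Rh(d,\cdot)=0$.

Take $M=M_2$. By (\ref{d4}), $h=-2\ri\,d\cdot\nabla(\kappa_2-\kappa_1)$, and hence $\partial_tR(\kappa_2-\kappa_1)(d,t)=0$. Since $\kappa_2-\kappa_1$ has compact support, $R(\kappa_2-\kappa_1)(d,\cdot)=0$. This holds for every $d$. By the injectivity of the Radon transform, $\kappa_1=\kappa_2$.

Now take $M=M_1$ and write $\gamma_j=\varepsilon_j^{1/2}$. By (\ref{d4}) and $\kappa_1=\kappa_2$, we have $h=\gamma_2^{-1}\Delta\gamma_2-\gamma_1^{-1}\Delta\gamma_1$. This function does not depend on $d$, so it vanishes as well. Therefore
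\[
\dv\big(\gamma_2^2\nabla(\gamma_1/\gamma_2)\big)=\gamma_2\Delta\gamma_1-\gamma_1\Delta\gamma_2=0 .
\]
Multiplying by the compactly supported function $\gamma_1/\gamma_2-1$ and integrating by parts, we find $\gamma_1=\gamma_2$. Thus $\varepsilon_1=\varepsilon_2$, and $\kappa_1=\kappa_2$ gives $\mu_1=\mu_2$.
\end{proof}

If $\Gamma$ is real analytic, for instance a sphere, then $\im\Gr$ is real analytic on $\Gamma\times\Gamma$. In that case Theorems \ref{thmC} and \ref{thmP} remain true when (\ref{a3}) is assumed only for $x$ and $y$ in two arbitrarily small nonempty open subsets of $\Gamma$.

\section{Conclusion}

We have shown that single-frequency noise correlations on one enclosing surface determine a lossless isotropic medium or a perfect conductor, without knowledge of the noise power. The proof combines the Helmholtz--Kirchhoff identity with Gauss's law to obtain a difference of finite rank, and then shows that this difference vanishes.

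Three questions are not settled here. For absorbing scatterers the identities (\ref{b3}) fail, so the argument does not apply. We do not know whether the tangential components of the data suffice, since Lemma \ref{lem3} needs the normal one. Finally, the proof gives no bound on the rank $m$ and no stability estimate.

\begin{thebibliography}{99}

\bibitem{AHN18} A. D. Agaltsov, T. Hohage and R. G. Novikov, Monochromatic identities for the Green function and uniqueness results for passive imaging, SIAM J. Appl. Math. 78 (2018), 2865--2890.

\bibitem{AHN20} A. D. Agaltsov, T. Hohage and R. G. Novikov, Global uniqueness in a passive inverse problem of helioseismology, Inverse Problems 36 (2020), 055004.

\bibitem{BH03} A. Buffa and R. Hiptmair, Galerkin boundary element methods for electromagnetic scattering, in: Topics in Computational Wave Propagation, Springer, 2003, 83--124.

\bibitem{CZ14} P. Caro and T. Zhou, Global uniqueness for an IBVP for the time-harmonic Maxwell equations, Anal. PDE 7 (2014), 375--405.

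\bibitem{CG17} M. Cassier and F. Guevara Vasquez, Imaging polarizable dipoles, arXiv:1703.03544.

\bibitem{CK19} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory, 4th ed., Springer, 2019.

\bibitem{GP09} J. Garnier and G. Papanicolaou, Passive sensor imaging using cross correlations of noisy signals in a scattering medium, SIAM J. Imaging Sci. 2 (2009), 396--437.

\bibitem{H96} P. H\"ahner, A periodic Faddeev-type solution operator, J. Differential Equations 128 (1996), 300--308.

\bibitem{HL24} T. Hohage and M. Liu, Passive inverse obstacle scattering problems for the Helmholtz equation, arXiv:2410.06105.

\bibitem{KSU11} C. E. Kenig, M. Salo and G. Uhlmann, Inverse problems for the anisotropic Maxwell equations, Duke Math. J. 157 (2011), 369--419.

\bibitem{KH15} A. Kirsch and F. Hettlich, The Mathematical Theory of Time-Harmonic Maxwell's Equations, Springer, 2015.

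\bibitem{McL00} W. McLean, Strongly Elliptic Systems and Boundary Integral Equations, Cambridge University Press, 2000.

\bibitem{M03} P. Monk, Finite Element Methods for Maxwell's Equations, Oxford University Press, 2003.

\bibitem{MH26} B. M\"uller and T. Hohage, Uniqueness in passive imaging from two-surface covariance measurements, arXiv:2612.04202.

\bibitem{N24} R. G. Novikov, A holographic global uniqueness in passive imaging, arXiv:2405.10333.

\bibitem{OPS93} P. Ola, L. P\"aiv\"arinta and E. Somersalo, An inverse boundary value problem in electrodynamics, Duke Math. J. 70 (1993), 617--653.

\bibitem{OS96} P. Ola and E. Somersalo, Electromagnetic inverse problems and generalized Sommerfeld potentials, SIAM J. Appl. Math. 56 (1996), 1129--1145.

\bibitem{R09} G. Rozenblum, Finite rank Toeplitz operators in Bergman spaces, arXiv:0904.0171.

\bibitem{RKT89} S. M. Rytov, Y. A. Kravtsov and V. I. Tatarskii, Principles of Statistical Radiophysics 3: Elements of Random Fields, Springer, 1989.

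\bibitem{SU87} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987), 153--169.

\bibitem{WSS06} K. Wapenaar, E. Slob and R. Snieder, Unified Green's function retrieval by cross correlation, Phys. Rev. Lett. 97 (2006), 234301.

\end{thebibliography}

\end{document}
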